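\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}

\title{Sharp Gr\"unbaum inequalities for R\'enyi entropies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fradelizi, Gavalakis and Rapaport found the best constant in the inequality
$$
h_\alpha(X|X\le \E X)\ge h_\alpha(X)-C_\alpha
$$
for log-concave $X$ on $\R$, when the R\'enyi order $\alpha$ is $1$ or $\infty$. We determine it for all the remaining positive orders. For $\alpha\le1$ the exponential distribution is the only extremizer and $C_\alpha$ has a closed form. For $\alpha>1$ the exponential is never extremal. Every extremizer then consists of at most two exponential pieces followed by a power tail, and $C_\alpha$ is the maximum of an elementary function of three variables.

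We also obtain the sharp inequality in every dimension $n$ for $\alpha\le\max\{1/3,\,1-7/\sqrt n\}$. In this range a product of exponentials is extremal.
\end{abstract}

\section{Introduction and main results}

Let $X$ be a random vector in $\R^n$ with a log-concave density $f$ and mean zero, and let $H^-$ be a half-space whose boundary contains the origin. Gr\"unbaum's inequality \cite{G}, in its functional form \cite{LV}, says that $p:=\PP(X\in H^-)$ satisfies
\begin{equation}\label{grun}
1/e\le p\le 1-1/e .
\end{equation}
Write $X^-$ for $X$ conditioned on $H^-$. On the line we always take $H^-=(-\infty,0]$. The R\'enyi entropy of order $\alpha$ is
$$
h_\alpha(X)=\frac1{1-\alpha}\log\int f^\alpha,
$$
extended by continuity to $\alpha=1$ (differential entropy) and $\alpha=\infty$ (min-entropy). We study the loss of entropy
$$
D_\alpha(X):=h_\alpha(X)-h_\alpha(X^-),
$$
and denote by $C_\alpha$ its supremum in dimension $1$.

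Fradelizi, Gavalakis and Rapaport \cite[Theorems 1 and 2]{FGR} proved that $D_\alpha\ge0$ on the line, and that
$$
C_1=\frac e{e-1}-\log(e-1),\qquad C_\infty=\log(1+\sqrt2).
$$
Their extremizer is exponential for $\alpha=1$, and has one exponential and one constant piece for $\alpha=\infty$. In \cite[Section 3]{FGR} they ask for the value of $C_\alpha$ for every $\alpha>0$, and anticipate a family of extremizers connecting these two. Our first two theorems answer this question.

Let $d(p\|q)=p\log\frac pq+(1-p)\log\frac{1-p}{1-q}$ be the binary relative entropy.

\begin{theorem}\label{small}
Let $0<\alpha\le1$. Then
$$
C_\alpha=\frac1{1-\alpha}\log\frac{(1-e^{-1})^\alpha}{1-e^{-\alpha}},
$$
understood as a limit when $\alpha=1$. More precisely, every centered log-concave $X$ on $\R$ satisfies
\begin{equation}\label{stab}
h_\alpha(X^-)\ge h_\alpha(X)-C_\alpha+d\bigl(p\,\|\,1-e^{-1}\bigr).
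\end{equation}
We have $D_\alpha(X)=C_\alpha$ if and only if $X$ has density $\lambda e^{-\lambda x-1}\1_{\{x\ge-1/\lambda\}}$ for some $\lambda>0$.
\end{theorem}

At $\alpha=1$, inequality \eqref{stab} adds a remainder term to the result of \cite{FGR}. The extremizers change as soon as $\alpha$ exceeds $1$. For $b\ge0$, $r>0$ and $0<\tau\le1$, consider the log-concave function
$$
f_{b,r,\tau}(x)=
\begin{cases}
e^{x/b}, & x<0,\\
e^{-x}, & 0\le x\le r,\\
e^{-r}\bigl(1-\frac{\alpha-1}{\tau}(x-r)\bigr)_+^{1/(\alpha-1)}, & x>r,
\end{cases}
$$
where the first piece is zero if $b=0$. Its integral and its barycenter are
$$
N=b+1-\Bigl(1-\frac\tau\alpha\Bigr)e^{-r},\qquad
m=\frac1N\Bigl[1-b^2-(1+r)e^{-r}+\frac{\tau}{\alpha}\Bigl(r+\frac\tau{2\alpha-1}\Bigr)e^{-r}\Bigr].
$$

\begin{theorem}\label{large}
Let $1<\alpha<\infty$. The supremum $C_\alpha$ is attained. Up to an increasing affine change of variable, every extremizer has density $f_{b,r,\tau}/N$ for some parameters with $0<m<r$. Consequently,
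\begin{equation}\label{formula}
e^{(\alpha-1)C_\alpha}=\max\ \frac{b+1-e^{-\alpha m}}{b+1-\bigl(1-\frac{\alpha\tau}{2\alpha-1}\bigr)e^{-\alpha r}}\left(\frac{N}{b+1-e^{-m}}\right)^{\alpha},
\end{equation}
where the maximum is over $b\ge0$, $r>0$ and $0<\tau\le1$ such that $0<m<r$. In particular, no exponential distribution is extremal.
\end{theorem}

The last piece of $f_{b,r,\tau}$ has the shape familiar from the maximization of R\'enyi entropy under a moment constraint; see, e.g., \cite{LYZ}. We do not have a closed form for the maximum in \eqref{formula}, and we do not prove that the maximizing parameters are unique.

The proof of Theorem \ref{small}, in Section \ref{sec2}, compares $X$ with a gamma distribution after a change of variable. As in \cite{FGR}, the centering enters through a maximum entropy principle, but no reduction to piecewise log-affine densities is needed. Theorem \ref{large} is proved in Section \ref{sec3}. There we use optimality conditions of the kind found by D\"umbgen and Rufibach \cite{DR} for the log-concave maximum likelihood estimator, followed by a replacement of the left tail.

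\medskip
\noindent{\bf Higher dimensions.} Let $\Gamma$ be a gamma random variable with density $g(t)=t^{n-1}e^{-t}/(n-1)!$ and distribution function $G$, and put $p_n=G(n)$. If $X$ has independent centered standard exponential coordinates and $H^-=\{\sum x_i\le0\}$, then $D_\alpha(X)$ equals
$$
K_{\alpha,n}:=\frac1{1-\alpha}\log\frac{G(n)^\alpha}{G(\alpha n)} .
$$
This example is proposed in \cite{FGR} as the extremizer for differential entropy on $\R^n$. We show that it is extremal for a range of orders which tends to $(0,1)$ as $n$ grows.

\begin{theorem}\label{high}
Let $n\ge2$ and $0<\alpha\le\alpha_n:=\max\{1/3,\,1-7/\sqrt n\}$. For every centered log-concave $X$ in $\R^n$ and every half-space $H^-$ with the origin on its boundary,
$$
h_\alpha(X^-)\ge h_\alpha(X)-K_{\alpha,n}.
$$
The constant is attained by the example above.
\end{theorem}

Thus the sharp constant is $K_{\alpha,n}$ in all dimensions when $\alpha\le1/3$, and for any fixed $\alpha<1$ once $n\ge49/(1-\alpha)^2$. The proof, in Section \ref{sec4}, uses the localization lemma of Lov\'asz and Simonovits \cite{LS,KLS}. It does not reach $\alpha=1$, so we do not settle the following question, whose case $\alpha=1$ is the lower bound in \cite[Question 3]{FGR}.

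\begin{question}
Does Theorem \ref{high} hold for every $n\ge2$ and every $\alpha\in(\alpha_n,1]$?
\end{question}

\subsection*{Statement on the use of A.I.}
This paper, including its proofs, was produced by an A.I. system. No proof relies on a computer calculation.

\section{The exponential is extremal for orders at most one}\label{sec2}

Throughout this section $0<\alpha<1$ and $\gamma=1-\alpha$. We prove a one-dimensional estimate with a weight depending on $n$. The case $n=1$ gives Theorem \ref{small}, and the general case is needed in Section \ref{sec4}.

\subsection{Comparison with the gamma distribution}

For a density $f=e^{-V}$ on $\R^n$, we write $V$ for $V(X)$ inside expectations, and set
\begin{equation}\label{AB}
\Lambda=\alpha^{-n}e^{-\gamma n},\qquad
\cA=\frac{\E\bigl[e^{\gamma(V-\E V)}\1_{\{X\in H^-\}}\bigr]}{\Lambda\, G(\alpha n)},\qquad
\cB=\frac{\E\, e^{\gamma(V-\E V)}}{\Lambda}.
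\end{equation}
Since $\int_{H^-}f^\alpha/\int f^\alpha=G(\alpha n)\cA/\cB$, we have
\begin{equation}\label{DAB}
D_\alpha(X)=K_{\alpha,n}+\frac1\gamma\log\Bigl[\frac{\cB}{\cA}\Bigl(\frac p{p_n}\Bigr)^\alpha\Bigr].
\end{equation}
Fradelizi, Madiman and Wang \cite[Theorem 4.1]{FMW} proved that every log-concave density on $\R^n$ satisfies
\begin{equation}\label{fmw}
\cB\le1 .
\end{equation}

By a \emph{needle} we mean a centered real random variable $X$ with density $\varphi=\ell^{n-1}e^{-V}$ on an open interval $I$, where $\ell$ is positive and affine and $V$ is convex. For a needle we define $\cA$ and $\cB$ by \eqref{AB}, with this function $V$ and with $H^-=(-\infty,0]$.

A needle is log-concave, so \eqref{grun} holds. It is also the first marginal of the log-concave density $e^{-V(x)}$ on the convex set
$$
\{(x,z):x\in I,\ z\in(0,\ell(x))^{n-1}\}\subset\R^n,
$$
so \eqref{fmw} holds as well. We need the following quantile version of the comparison in \cite{FMW}. It is only a tool here, and we claim no novelty for it.

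\begin{lemma}\label{quant}
For a needle, let $Q(t)=\inf\{v:\PP(V\le v)\ge G(t)\}$, so that $Q(\Gamma)$ has the law of $V(X)$. Then $Q$ is non-decreasing and $Q(t)-t$ is non-increasing.
\end{lemma}

\begin{proof}
We may assume that $V$ is not constant. Put $R(v)=(\int_{\{V\le v\}}\ell^{n-1})^{1/n}$. By the Brunn--Minkowski inequality in the convex set above, $R$ is concave on $(\inf V,\infty)$.

Fix $v\in(\inf V,\sup V)$ where $R$ is differentiable, and let $k=R(v)/R'(v)$ and $c=n!\,R'(v)^ne^{k-v}$. The density of $V(X)$ at $v$ is $nR(v)^{n-1}R'(v)e^{-v}=c\,g(k)$. Since $R(t)\le R'(v)(t-v+k)_+$,
\begin{align*}
\PP(V\le v)&=\int_{-\infty}^vR(t)^ne^{-t}dt+R(v)^ne^{-v}\le c\,G(k),\\
\PP(V>v)&=\int_v^\infty\bigl(R(t)^n-R(v)^n\bigr)e^{-t}dt\le c\,(1-G(k)).
\end{align*}
Let $T(v)=G^{-1}(\PP(V\le v))$. As $g$ is log-concave, $g/G$ is non-increasing and $g/(1-G)$ is non-decreasing. Using the first inequality if $T(v)\ge k$, and the second otherwise, we get $c\,g(k)\ge g(T(v))$. Thus $T'\ge1$ almost everywhere on $(\inf V,\sup V)$, and the generalized inverse $Q$ of $T$ is $1$-Lipschitz.
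\end{proof}

The next lemma controls the part of a needle on which $V$ decreases.

\begin{lemma}\label{tail}
Let $F$ be the distribution function of a needle, and suppose that $V$ is non-increasing to the left of $x_0\in I$. Let $\Delta=\E[(V-V(x_0))\1_{\{X<x_0\}}]$. Then
$$
\int_{-\infty}^{x_0}F\le\frac{F(x_0)}{\varphi(x_0)}\Bigl(\frac{n}{n+1}F(x_0)+\frac\Delta2\Bigr).
$$
\end{lemma}

\begin{proof}
The ratio $\eta=F/\varphi$ is non-decreasing, because $F$ is log-concave. With $\kappa=-V'\ge0$, we have $\eta'=1-\eta\bigl((n-1)\ell'/\ell+\kappa\bigr)$ almost everywhere to the left of $x_0$. We claim that
\begin{equation}\label{eta}
\eta'\ge\frac1n-\frac{n+1}{2n}\,\kappa\eta .
\end{equation}
If $\ell'\le0$, then $\eta'\ge(1-\kappa\eta)_+\ge(1-\kappa\eta)/n$, which suffices. If $\ell'>0$, fix $x$ and put $L=\ell(x)/\ell'$. Convexity of $V$ gives
$$
\eta(x)\le\bar\eta:=\int_0^L(1-t/L)^{n-1}e^{-\kappa t}dt .
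$$
Integrating by parts,
$$
1=\frac nL\bar\eta+\kappa\int_0^L(1-t/L)^ne^{-\kappa t}dt\ge\Bigl(\frac nL+\frac\kappa2\Bigr)\bar\eta,
$$
since a non-increasing density on $[0,L]$ has mean at most $L/2$. Hence $\eta/L\le(1-\kappa\eta/2)/n$, and \eqref{eta} follows.

Now multiply \eqref{eta} by $F$ and integrate up to $x_0$. We have $\int F\eta'=F(x_0)\eta(x_0)-\int F$ and $\int\kappa\eta F\le\eta(x_0)\int\kappa F=\eta(x_0)\Delta$. Rearranging gives the lemma.
\end{proof}

\subsection{The weighted inequality}

\begin{proposition}\label{weighted}
For a needle, define $s$ by $G(s)=p$, and let $\rho=G(\alpha s)/G(\alpha n)$. Then
\begin{equation}\label{two}
\cA\ge\rho\,\cB\qquad\text{and}\qquad \cA\ge\rho\,(n/s)^{\gamma n}e^{\gamma d(p\|p_n)}.
\end{equation}
\end{proposition}

\begin{proof}
Among events of probability $p$, the integral of $e^{\gamma V}$ is smallest on one where $V$ takes its lowest values. Therefore
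$$
\frac{\E[e^{\gamma V}\1_{\{X\le0\}}]}{\E e^{\gamma V}}\ge
\frac{\int_0^se^{\gamma(Q(t)-t)}t^{n-1}e^{-\alpha t}dt}{\int_0^\infty e^{\gamma(Q(t)-t)}t^{n-1}e^{-\alpha t}dt}\ge G(\alpha s),
$$
because $Q(t)-t$ is non-increasing. This is the first inequality.

For the second, let $x_0=\inf\{x\in I:V(x)\le V(0)\}$. Define $U=V(0)$ to the left of $x_0$, and $U=V$ elsewhere. Put
$$
\Delta=\E(V-U)\ge0,\qquad v(x)=\E\bigl[e^{U}\1_{\{X\le x\}}\bigr],\qquad y(x)=n\Bigl(\frac{v(x)}{v(0)}\Bigr)^{1/n}.
$$

\smallskip
\noindent\emph{Step 1: $\E\,y(X)\le n+\Delta/2$.}
We have $v'\le\ell^{n-1}$, with equality to the right of $x_0$. It follows that $n\ell'v\le\ell^n$, and hence that $y$ is concave to the right of $x_0$. If $x_0=\inf I$, Jensen's inequality gives $\E\,y(X)\le y(0)=n$.

Otherwise $V(x_0)=V(0)$, and $V$ is non-increasing to the left of $x_0$. Replace $y$ there by its tangent line at $x_0$. The resulting function $\tilde y$ is concave, so $\E\,\tilde y(X)\le n$. To the left of $x_0$ we have $y=y(x_0)(F/F(x_0))^{1/n}$. Thus, by Lemma \ref{tail},
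$$
\E(y-\tilde y)(X)=-\frac{y(x_0)F(x_0)}{n+1}+\frac{y(x_0)\varphi(x_0)}{nF(x_0)}\int_{-\infty}^{x_0}F\le\frac{y(x_0)\Delta}{2n}\le\frac\Delta2 .
$$

\smallskip
\noindent\emph{Step 2: an upper bound for $\E V$.}
The density of $Y=y(X)$ at the point $y(x)$ is $v(0)n^{1-n}y(x)^{n-1}e^{-U(x)}$. So the relative entropy of $Y$ with respect to $\Gamma$ equals
$$
\log\frac{v(0)\,n!}{n^n}-\E U+\E Y .
$$
Since $\PP(Y\le n)=p$ and $\PP(\Gamma\le n)=p_n$, the data processing inequality shows that this is at least $d(p\|p_n)$. With Step 1, we obtain
\begin{equation}\label{step2}
\E V\le\log\frac{v(0)\,n!}{n^n}+n-d(p\|p_n)+\frac32\Delta .
\end{equation}

\smallskip
\noindent\emph{Step 3: a reverse H\"older inequality.}
If $x_0=0$, then $U$ is constant on $\{X\le0\}$, and we put $\tilde Q\equiv V(0)$. If $x_0<0$, then $V\ge V(0)$ to the right of $0$, and we put $\tilde Q=\min\{Q,V(0)\}$. In both cases, $U(X)$ given $X\le0$ has the law of $\tilde Q(\Gamma)$ given $\Gamma\le s$. Moreover $\tilde Q$ is non-decreasing, and $j(t)=\tilde Q(t)-t$ is non-increasing.

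For $\theta\in[0,1]$, the function $Q_\theta(t)=t+\theta j(t)$ is non-decreasing. The derivative in $\theta$ of
$$
\frac1\gamma\log\int_0^se^{\gamma Q_\theta}g-\log\int_0^se^{Q_\theta}g
$$
is the mean of $j$ for the weight $e^{\gamma Q_\theta}g$ minus its mean for the weight $e^{Q_\theta}g$. The ratio of the second weight to the first is non-decreasing, so this derivative is non-negative by Chebyshev's integral inequality. Comparing $\theta=1$ with $\theta=0$ yields
\begin{equation}\label{step3}
\E\bigl[e^{\gamma U}\1_{\{X\le0\}}\bigr]\ge\alpha^{-n}G(\alpha s)\Bigl(\frac{v(0)\,n!}{s^n}\Bigr)^\gamma .
\end{equation}

\smallskip
\noindent\emph{Step 4: conclusion.}
On $\{X\le0\}$ we have $U\le V(0)$, with equality wherever $V>U$. Using this and Jensen's inequality,
\begin{align*}
\E\bigl[e^{\gamma V}-e^{\gamma U}\,\big|\,X\le0\bigr]
&=e^{\gamma V(0)}\,\E\bigl[e^{\gamma(V-U)}-1\,\big|\,X\le0\bigr]\\
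&\ge\E\bigl[e^{\gamma U}\,\big|\,X\le0\bigr]\bigl(e^{\gamma\Delta/p}-1\bigr).
\end{align*}
By \eqref{grun}, $1/p\ge3/2$. So replacing $U$ by $V$ multiplies the left side of \eqref{step3} by at least $e^{3\gamma\Delta/2}$. Combining this with \eqref{step2}, both $\Delta$ and $v(0)$ cancel, and we get the second inequality in \eqref{two}.
\end{proof}

To use the proposition, write
$$
G(t)=t^ne^{-t}\sigma(t),\qquad \sigma(t)=\frac1{(n-1)!}\int_0^1(1-z)^{n-1}e^{tz}dz .
$$
The function $\log\sigma$ is increasing and convex. With $w=s-n-n\log(s/n)\ge0$, we have
\begin{equation}\label{sigma}
\rho\,(n/s)^{\gamma n}=e^{-\alpha w}\frac{\sigma(\alpha s)}{\sigma(\alpha n)},\qquad \frac p{p_n}=e^{-w}\frac{\sigma(s)}{\sigma(n)} .
\end{equation}
If $s\le n$, convexity gives $\sigma(\alpha s)/\sigma(\alpha n)\ge(\sigma(s)/\sigma(n))^\alpha$. Hence
\begin{equation}\label{below}
\cA\ge(p/p_n)^\alpha e^{\gamma d(p\|p_n)}\qquad\text{whenever }p\le p_n .
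\end{equation}

\begin{proof}[Proof of Theorem \ref{small}]
For $n=1$, every centered log-concave variable is a needle, and $p\le p_1=1-1/e$ by \eqref{grun}. Inserting \eqref{fmw} and \eqref{below} in \eqref{DAB} gives $D_\alpha(X)\le K_{\alpha,1}-d(p\|p_1)$. Letting $\alpha\uparrow1$ extends this to $\alpha=1$. The stated exponentials attain $K_{\alpha,1}$, so $C_\alpha=K_{\alpha,1}$ and \eqref{stab} holds.

Conversely, $D_\alpha(X)=C_\alpha$ forces $p=1-1/e$. The concave function $\log(1-F)$ then takes at $\E X$ the value $-1=\E\log(1-F(X))$. By the equality case of Jensen's inequality it is affine on the support, so $X$ is one of the stated exponentials.
\end{proof}

\section{Extremizers of order greater than one have a power tail}\label{sec3}

Let $1<\alpha<\infty$ and $\beta=\alpha-1$. For a log-concave function $f$ with finite positive integral and barycenter $m$, put
$$
J(f)=\log\frac{\int_{-\infty}^mf^\alpha}{\int_\R f^\alpha}-\alpha\log\frac{\int_{-\infty}^mf}{\int_\R f}.
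$$
This is $\beta D_\alpha$ for the normalized and centered density. It is invariant under multiplication of $f$ by positive constants and under increasing affine changes of variable.

The log-concave densities with mean $0$ and variance $1$ have a common bound $Ce^{-c|x|}$, and form a sequentially compact set for almost everywhere convergence. Hence $J$ attains its maximum. For the rest of the section, $f=e^{-V}$ is a maximizer, normalized to be a centered probability density, and $(a_-,a_+)$ is the interior of its support.

\subsection{Optimality conditions}

Set
$$
A=\int_{-\infty}^0f^\alpha,\qquad S=\int_\R f^\alpha,\qquad \mu=\frac{f(0)}p-\frac{f(0)^\alpha}{\alpha A}.
$$
Since $f/F$ is non-increasing,
\begin{equation}\label{Alow}
A\ge\int_{-\infty}^0\Bigl(\frac{f(0)F}{p}\Bigr)^\beta f=\frac{p\,f(0)^\beta}{\alpha},
\end{equation}
with equality only if $f$ is an increasing exponential on all of $(-\infty,0]$. Thus $\mu\ge0$. On $(a_-,a_+)$ define
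\begin{align*}
W(x)&=\Bigl(\frac{\1_{\{x<0\}}}A-\frac1S\Bigr)f^\beta+1-\frac{\1_{\{x<0\}}}p-\mu x,\\
\mathcal L(x)&=Wf-\frac\beta\alpha\Bigl(\frac{\1_{\{x<0\}}}A-\frac1S\Bigr)f^\alpha .
\end{align*}
For each function $\chi$ used below, dominated convergence gives
\begin{equation}\label{var}
\frac{d}{d\varepsilon}J(fe^{\varepsilon\chi})\Big|_{\varepsilon=0}=\alpha\int\chi Wf .
\end{equation}
Here the term $-\mu x$ in $W$ accounts for the motion of the barycenter. Finally, let
$$
\Omega(t)=\int(x-t)_+Wf\,dx,\qquad Z=\{t\in(a_-,a_+):\Omega(t)=0\}.
$$

\begin{lemma}\label{opt}
\begin{enumerate}
\item[(i)] $\Omega\ge0$, and $\Omega(t)=\int(t-x)_+Wf\,dx$.
\item[(ii)] $W=0$ almost everywhere on $Z$. On each component of $(a_-,a_+)\setminus Z$, the function $V$ is affine, $\int Wf=\int xWf=0$, and $W$ takes positive values arbitrarily near both ends.
\item[(iii)] $\mathcal L$ tends to $0$ at $a_-$ and at $a_+$.
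\end{enumerate}
\end{lemma}

\begin{proof}
For $\chi=1$, $x$ and $V$, the function $fe^{\varepsilon\chi}$ is log-concave and integrable for small $\varepsilon$ of either sign. So the integral in \eqref{var} vanishes for these three choices. For $\chi=-(x-t)_+$ we may take any $\varepsilon\ge0$. This proves (i).

The function $\Omega$ is $C^1$, with $\Omega'$ absolutely continuous and $\Omega''=Wf$. Both $\Omega$ and $\Omega'$ vanish on $Z$ and, in the limit, at $a_\pm$. Up to an affine function, $V(x)$ equals
$$
\int_{(a_-,0]}(t-x)_+\,dV'(t)+\int_{(0,a_+)}(x-t)_+\,dV'(t).
$$
By Fubini's theorem, $\int\Omega\,dV'=\int VWf=0$. Hence the measure $dV'$ is carried by $Z$, and $V$ is affine on each component of the complement. The other assertions in (ii) follow from $\Omega''=Wf$, since $\Omega$ is positive on a component while $\Omega$ and $\Omega'$ vanish at its ends.

Assertion (iii) is clear at an infinite endpoint, or at one where $f$ tends to $0$. At any other endpoint, $V'$ has a finite limit. Indeed, otherwise $(f^\beta)'$ would tend to $\pm\infty$, and $W$ would have a constant strict sign nearby. Then $\Omega$ would have no zero nearby, and $V$ would be affine there, a contradiction. We can therefore move this endpoint in both directions, by cutting $f$ or by extending $V$ affinely. The derivative of $J$ under this motion is $\pm\alpha\mathcal L$, so it must vanish.
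\end{proof}

If $\mu=0$, the equality case of \eqref{Alow} gives $a_-=-\infty$, and $W\to1-1/p<0$ at $-\infty$. This makes $\Omega$ negative far to the left. Hence
\begin{equation}\label{mu}
\mu>0,\qquad\text{and } f \text{ is not an increasing exponential on all of }(-\infty,0].
\end{equation}

\subsection{The right tail and the middle piece}

\begin{lemma}\label{right}
There is $r_+\in[0,1/\mu)$ such that $Z\cap[0,\infty)=[r_+,a_+)$ and
$$
f(x)^\beta=S(1-\mu x)_+\qquad\text{for } x\ge r_+ .
$$
If $r_+>0$, then $f$ is strictly decreasing on the component of $(a_-,a_+)\setminus Z$ containing $0$.
\end{lemma}

\begin{proof}
For $x>0$ we have $W=1-f^\beta/S-\mu x$. Since $\Omega\ge0$, the function $W$ cannot be negative throughout a left neighborhood of $a_+$. As $\mu>0$, this shows that $a_+<\infty$. It also shows that $f(a_+-)=0$, since otherwise Lemma \ref{opt}(iii) gives $W(a_+-)=-\beta f(a_+-)^\beta/(\alpha S)<0$. So $V$ is not affine near $a_+$, and $Z$ accumulates at $a_+$.

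On a component of $(a_-,a_+)\setminus Z$ contained in $(0,\infty)$, the function $W$ would be concave and would take positive values arbitrarily near both ends. It would then be positive throughout, contradicting $\int Wf=0$. Thus $Z\cap[0,\infty)$ is an interval $[r_+,a_+)$, and $W=0$ in its interior. This proves the first statement.

Now let $r_+>0$. The function $f$ is log-affine on the component containing $0$. Suppose that it is non-decreasing there, and hence on $(a_-,r_+)$. Then $W$ is strictly decreasing on $(0,r_+)$, and $W(r_+)=0$. Therefore $\int_0^\infty Wf>0$ and $W(0+)>0$. The latter means that $S>f(0)^\beta$, so $A/S\le pf(0)^\beta/S<p$. But then
$$
\int_0^\infty Wf=\frac AS-p-\mu\int_0^\infty xf<0,
$$
a contradiction.
\end{proof}

\subsection{The left tail}

Let $r_-$ be the largest point of $Z\cap(a_-,0]$, or $r_-=a_-$ if there is none. By Lemma \ref{right}, $f$ is strictly decreasing on $(r_-,a_+)$. In particular, $r_-$ is finite.

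\begin{lemma}\label{left}
If $r_->a_-$, then $f$ is an increasing exponential on $(-\infty,r_-]$.
\end{lemma}

\begin{proof}
Rescale the left tail by setting
$$
\phi(t)=\frac{1}{f(r_-)}\,f\Bigl(r_--\frac{F(r_-)}{f(r_-)}\,t\Bigr),\qquad t\ge0 .
$$
Then $\phi$ is log-concave, $\phi(0)=1$ and $\int\phi=1$. Put $P=\int\phi^\alpha$ and $M=\int t\phi$. The argument for \eqref{Alow} gives $P\ge1/\alpha$, with equality only for $\phi(t)=e^{-t}$. So it suffices to show that $P=1/\alpha$.

In the variable $t$, and up to positive factors, $W$ and $\mathcal L$ become
$$
W=\phi^\beta-k_1+k_2t,\qquad \mathcal L=\frac{\phi^\alpha}\alpha-(k_1-k_2t)\phi,
$$
for some constants $k_1,k_2$. Note that $\mathcal L'=W\phi'+k_2\phi$. On each component of the complement of $Z$, the derivative $\phi'$ is a constant multiple of $\phi$. Hence Lemma \ref{opt}(ii) gives
$$
\int W\phi=\int W\phi'=\int tW\phi'=0,
$$
the integrals being over the interior of the support of $\phi$. Integrating the last two by parts and using Lemma \ref{opt}(iii), these identities read
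$$
P-k_1+k_2M=0,\qquad \frac1\alpha-k_1+k_2=0,\qquad \frac P\alpha-k_1+2k_2M=0 .
$$
Solving them, we find
$$
k_1=\frac{2\alpha-1}\alpha P,\qquad 2M-1=\frac{1-P}{(2\alpha-1)P-1}.
$$
Since $\Omega\ge0$ and $\Omega(r_-)=\Omega'(r_-)=0$, the left limit of $W$ at $r_-$ is non-negative. That is, $k_1\le1$. Consequently,
\begin{equation}\label{range}
\frac1\alpha\le P\le\frac\alpha{2\alpha-1},\qquad\text{and}\qquad\theta:=\sqrt{2M-1}\in(0,1].
\end{equation}

Now replace $\phi$ by $\phi_\theta(t)=\min\{1,e^{-(t-1+\theta)/\theta}\}$. This function has integral $1$ and first moment $(1+\theta^2)/2=M$, and $\int\phi_\theta^\alpha=1-\theta\beta/\alpha$. The modified density is log-concave, because $f$ decreases to the right of $r_-$. It is still centered, and has the same values of $p$ and $\int_0^\infty f^\alpha$. Maximality of $f$ therefore requires $P\ge1-\theta\beta/\alpha$, which is equivalent to
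$$
(1-P)\bigl((2\alpha-1)P-1\bigr)\le\frac{\beta^2}{\alpha^2}.
$$
The left side is a concave quadratic in $P$ with vertex at $\alpha/(2\alpha-1)$, and it equals $\beta^2/\alpha^2$ at $P=1/\alpha$. By \eqref{range}, $P=1/\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
Lemma \ref{left} and \eqref{mu} exclude $r_-=0$. So $0\notin Z$ and $r_-<0<r_+$. We have shown that $f$ is zero or an increasing exponential to the left of $r_-$, a decreasing exponential on $(r_-,r_+)$, and equal to $(S(1-\mu x)_+)^{1/\beta}$ to the right of $r_+$.

Translate $r_-$ to the origin, and rescale so that the middle piece is $e^{-x}$. This gives $f_{b,r,\tau}$, where $\tau\le1$ by log-concavity at $r$, and the barycenter lies in $(0,r)$. For all parameters with $0<m<r$, direct integration shows that the expression maximized in \eqref{formula} is $e^{J(f_{b,r,\tau})}$.
\end{proof}

\section{Proof of the inequality in higher dimensions}\label{sec4}

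We return to the notation of Section \ref{sec2}, with $n\ge2$, and put $u=p/p_n-1$. We first prove a stronger inequality for needles, chosen so that it passes to $\R^n$ by localization.

\subsection{An inequality for needles}

\begin{proposition}\label{key}
If $0<\alpha\le\alpha_n$, then every needle satisfies
\begin{equation}\label{keyineq}
2\cA-\cB\ge e^{2\alpha u}.
\end{equation}
\end{proposition}

\begin{proof}
The median of $\Gamma$ lies in $(n-\frac13,n)$ by a theorem of Choi \cite{C}. Together with Stirling's formula, this gives
\begin{equation}\label{num}
\frac12<p_n\le\frac12+\frac1{3\sqrt{2\pi(n-1)}},\qquad 0.382\le\sqrt n\,g(n)\le0.399 .
\end{equation}
Let $\zeta=\sqrt n\,|\log(s/n)|$. With $\pm$ denoting the sign of $s-n$, a change of variable gives
\begin{equation}\label{zeta}
|p-p_n|=\sqrt n\,g(n)\int_0^\zeta e^{-w_\pm(z)}dz,\qquad w_\pm(z)=n\Bigl(e^{\pm z/\sqrt n}-1\mp\frac z{\sqrt n}\Bigr).
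\end{equation}
The quantity $w$ in \eqref{sigma} equals $w_\pm(\zeta)$.

\smallskip
\noindent\emph{Case (i): $s\ge n$.} For $z\le0.36$ we have $w_+(z)\le0.55z^2$. If $\zeta>0.36$, then \eqref{zeta} gives
$$
p-p_n\ge0.382\,(0.36-0.55\cdot0.36^3/3)>0.134>\tfrac12-\tfrac1e,
$$
contrary to \eqref{grun}. Hence $\zeta\le0.36$, so that $w\le0.2\zeta$. Also $u\le0.8\zeta$, by \eqref{num} and \eqref{zeta}.

Since $\rho\ge1$ and $\sigma$ is increasing, \eqref{two} and \eqref{sigma} yield
$$
2\cA-\cB\ge\cA\Bigl(2-\frac1\rho\Bigr)\ge2\rho\,(n/s)^{\gamma n}-(n/s)^{\gamma n}\ge2e^{-0.2\alpha\zeta}-e^{-\gamma\sqrt n\,\zeta}.
$$
It therefore suffices to show that
$$
e^{1.8\alpha\zeta}+e^{-(\gamma\sqrt n-0.2\alpha)\zeta}\le2 .
$$
The left side is convex in $\zeta$ and equals $2$ at $\zeta=0$, so we only need to check $\zeta=0.36$. If $\alpha\le1/3$, its value there is at most $e^{0.216}+e^{-0.315}<1.98$. If $\gamma\sqrt n\ge7$, it is at most $e^{0.648}+e^{-2.448}<1.999$.

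\smallskip
In the remaining cases $s\le n$, so $u\le0$. Since $\cB\le1$ and
$$
1+e^{2\alpha u}=2e^{\alpha u}\cosh(\alpha u)\le2e^{\alpha u+\alpha^2u^2/2},
$$
it suffices to prove
\begin{equation}\label{goal}
\log\cA\ge\alpha u+\alpha^2u^2/2 .
\end{equation}

\smallskip
\noindent\emph{Case (ii): $s\le n$ and $\alpha\le1/3$.} By \eqref{grun},
$$
\log(1+u)\ge u-\frac{u^2}{2(1+u)}\ge u-\frac{ep_n}2u^2 .
$$
Pinsker's inequality gives $d(p\|p_n)\ge2p_n^2u^2$, and $\gamma\ge2\alpha$. So \eqref{below} implies
$$
\log\cA\ge\alpha u+\alpha u^2\Bigl(4p_n^2-\frac{ep_n}2\Bigr)\ge\alpha u+\alpha u^2\Bigl(1-\frac e4\Bigr).
$$
As $1-e/4>1/6\ge\alpha/2$, this proves \eqref{goal}.

\smallskip
\noindent\emph{Case (iii): $s\le n$ and $1/3<\alpha\le1-7/\sqrt n$.} Here $n\ge111$, so $p_n\le0.52$ and $|u|\le0.3$. We have $w_-(z)\le z^2/2$ and
$$
0.382\,(0.42-0.42^3/6)>0.155>0.52-1/e .
$$
Hence \eqref{grun} and \eqref{zeta} give $\zeta\le0.42$, and then $|u|\ge0.7\zeta$. The right side of \eqref{goal} is thus at most $-0.85\alpha|u|\le-0.59\alpha\zeta$.

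Integrating the derivative in $z$ of $z(1-z)^ne^{tz}$ over $[0,1]$ shows that $(n+1-t)\sigma'(t)\le\sigma(t)$ for $t\ge0$. So $(\log\sigma)'\le1/(\gamma n)$ on $[0,\alpha n]$. Since $n-s\le\sqrt n\,\zeta$, we obtain from \eqref{two} and \eqref{sigma}
$$
\log\cA\ge-\alpha w-\frac{\alpha(n-s)}{\gamma n}\ge-\alpha\Bigl(\frac{\zeta^2}2+\frac\zeta7\Bigr)\ge-0.36\,\alpha\zeta .
$$
This proves \eqref{goal}.
\end{proof}

\subsection{Localization}

We use the localization lemma in the form with one equality constraint.

\begin{lemma}[\cite{LS}; \cite{KLS}, Corollary 2.4]\label{loc}
Let $K\subset\R^n$ be a convex body. Let $\Psi_1$ be bounded and lower semicontinuous on $K$, and let $\Psi_2$ be continuous on $K$. Suppose that $\int_K\Psi_1>0$ and $\int_K\Psi_2=0$. Then there are $a,a'\in K$ and an affine function $\ell\ge0$ on $[0,1]$ such that
$$
\int_0^1\Psi_1\bigl((1-t)a+ta'\bigr)\ell(t)^{n-1}dt>0,\qquad\int_0^1\Psi_2\bigl((1-t)a+ta'\bigr)\ell(t)^{n-1}dt=0 .
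$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{high}]
Take $H^-=\{x_1\le0\}$. We claim that $f=e^{-V}$ satisfies \eqref{keyineq}. Restrict $f$ to convex bodies which increase to the interior of its support, then normalize and recenter. By dominated convergence, it suffices to prove the claim when $f$ is supported on a convex body $K$ on which $V$ is finite and continuous.

For $c\in\R$ and $i\in\{0,1\}$, define
$$
\Phi_{c,i}=\frac{e^{\gamma(V-c)}}\Lambda\Bigl(\frac{2i}{G(\alpha n)}-1\Bigr)-\gamma(V-c)-1-2\alpha\Bigl(\frac i{p_n}-1\Bigr).
$$
Let $\Phi_c$ equal $\Phi_{c,1}$ on $\{x_1<0\}$, $\Phi_{c,0}$ on $\{x_1>0\}$, and the larger of the two on $\{x_1=0\}$. Then $\Phi_c$ is upper semicontinuous.

Let $\nu$ be a probability measure on $K$ which gives no mass to $\{x_1=0\}$. Computing $\cA$, $\cB$ and $u$ with respect to $\nu$, we have
$$
\int\Phi_c\,d\nu=\lambda(2\cA-\cB)-\log\lambda-1-2\alpha u,\qquad\lambda=e^{\gamma(\int V d\nu-c)} .
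$$
Minimizing over $\lambda>0$ shows that $\nu$ satisfies \eqref{keyineq} if and only if $\int\Phi_c\,d\nu\ge0$ for every $c$.

Suppose that the claim fails, so that $\int\Phi_cf<0$ for some $c$. Apply Lemma \ref{loc} to $\Psi_1=-\Phi_cf$ and $\Psi_2=x_1f$. We obtain a probability measure $\nu$ on a segment, with density proportional to $\ell^{n-1}e^{-V}$, such that $\int\Phi_c\,d\nu<0$ and $\int x_1\,d\nu=0$.

If $x_1$ is not constant on the segment, then it is a needle under $\nu$, after adding a constant to $V$. This constant does not affect $\cA$ or $\cB$, so we contradict Proposition \ref{key}.

Otherwise the segment lies in $\{x_1=0\}$. There we have, pointwise,
$$
\Phi_c\ge\frac{\Phi_{c,0}+\Phi_{c,1}}2\ge\log\Bigl[\frac1\Lambda\Bigl(\frac1{G(\alpha n)}-1\Bigr)\Bigr]-2\alpha\Bigl(\frac1{2p_n}-1\Bigr)\ge0 .
$$
The last inequality is \eqref{keyineq} for the uniform needle, in which $V$ and $\ell$ are constant. This is again a contradiction, and the claim is proved.

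Finally, \eqref{keyineq}, the arithmetic--geometric mean inequality and \eqref{fmw} give
$$
\cA\ge\frac{\cB+e^{2\alpha u}}2\ge\sqrt{\cB}\,e^{\alpha u}\ge\cB\,(1+u)^\alpha=\cB\Bigl(\frac p{p_n}\Bigr)^\alpha .
$$
By \eqref{DAB}, $D_\alpha(X)\le K_{\alpha,n}$. For the product of exponentials with $H^-=\{\sum x_i\le0\}$, the variable $V(X)$ has the law of $\Gamma$ and $H^-$ corresponds to $\{\Gamma\le n\}$. Hence $\cA=\cB=1$ and $p=p_n$, and equality holds.
\end{proof}

\end{document}
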